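\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Cred}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\into}{\hookrightarrow}

\title{The shape invariant of convex toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the reduced shape invariant of every convex toric domain in $\R^4$, and in particular of every ellipsoid. It consists of the moment image, its reflection, and one unbounded strip of explicit width. For $E(1,\beta)$ the width is $\min\{1/2,\beta/3\}$, which settles the range $1<\beta<2$ left open by Hind and Zhang. The main new ingredient is an optimal folding construction, which moves the product torus $L(r,s)$ into $E(2\rho,3\rho)$ whenever $r<\rho$. We also extend the Hind--Zhang intersection theorem from cylinders to L-shaped domains. This determines the reduced shape invariant of every monotone toric domain in the range where $r$ is at least half the Gromov width.
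\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The shape invariant of Sikorav and Eliashberg \cite{Sik,Eli} records which area classes are carried by the Lagrangian tori in a symplectic manifold. For a toric domain in $\R^4$ the fibers of the moment map supply many such classes, and the problem is to find all the others. Hind--Opshtein \cite{HO} solved it for balls and polydisks, and Hind--Zhang \cite{HZell} for ellipsoids with integer axis ratio. Hind--Kerman \cite{HK} then proved an intersection theorem for Hamiltonian images of product tori in a cylinder. Most recently, Hind--Zhang \cite{HZ} proved such a theorem for arbitrary non-monotone tori. They used it to compute the reduced shape invariant of sufficiently tall convex toric domains, including ellipsoids of axis ratio at least two.

In this paper we remove the tallness assumption and obtain one formula for all convex toric domains. What was missing is a construction. We show that the known obstructions, which come from cylinders and balls, are jointly sharp, because arbitrarily long product tori can be folded into the ellipsoid $E(2,3)$. We also weaken the hypothesis of the intersection theorem of \cite{HZ}, so that it applies to domains lying in no thin standard cylinder. Our own arguments are explicit and elementary. Holomorphic curves enter only through the results quoted in Theorem~\ref{thm:known}.

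\subsection{Notation and shape invariants}

Let $\lambda_0=\frac12\operatorname{Im}(\bar\zeta\,d\zeta)$ on $\C$, and give $\C^2$ the Liouville form $\lambda=\lambda_0\oplus\lambda_0$ and the symplectic form $d\lambda$. We write $\Ham(\C^2)$ for the group of compactly supported Hamiltonian diffeomorphisms. Put
\[
 x=\pi|z_1|^2,\qquad y=\pi|z_2|^2,\qquad \mu=(x,y),\qquad L(r,s)=\mu^{-1}(r,s).
\]
The standard open domains are
\[
 E(a,b)=\Big\{\frac xa+\frac yb<1\Big\},\quad B^4(R)=E(R,R),\quad Z^4(a)=\{x<a\},\quad P(a,b)=\{x<a,\ y<b\}.
\]
A \emph{region} is a nonempty, bounded, relatively open set $\Omega\subset\R^2_{\ge0}$. We write $X_\Omega=\mu^{-1}(\Omega)$, and $\Omega^*$ for the reflection of $\Omega$ in the diagonal. We call $X_\Omega$ a \emph{monotone toric domain} if $\Omega$ contains $[0,u]\times[0,v]$ whenever it contains $(u,v)$. If in addition $\Omega$ is convex, then $X_\Omega$ is a \emph{convex toric domain}; this is the class called toric convex in \cite{HZ}. On any compact set, the swap $(z_1,z_2)\mapsto(z_2,z_1)$ agrees with an element of $\Ham(\C^2)$. It exchanges $X_\Omega$ and $X_{\Omega^*}$.

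We say that a Lagrangian torus $L\subset\C^2$ has \emph{area pair} $(r,s)$ if $H_1(L;\Z)$ has a basis of two classes of Maslov index two on which $\lambda$ has periods $r$ and $s$. By \cite[Lemma~1.1]{HZell}, every Lagrangian torus has exactly one area pair in
\[
 \Cred=\{(r,s)\mid 0<2r\le s\}\cup\{(r,r)\mid r>0\}.
\]
The \emph{reduced shape invariant} $\Sh^+(X)$ is the set of pairs in $\Cred$ that arise from tori in $X$. The \emph{Hamiltonian shape invariant} is
\[
 \Sh_H^+(X)=\{(r,s)\mid 0<r\le s,\ \Phi(L(r,s))\subset X\text{ for some }\Phi\in\Ham(\C^2)\}.
\]
Directly from the definitions,
\begin{equation}\label{eq:trivial}
 (\Omega\cup\Omega^*)\cap\{0<r\le s\}\subset\Sh_H^+(X_\Omega),\qquad
 \Sh_H^+(X)\cap\Cred\subset\Sh^+(X).
\end{equation}

\subsection{Rigidity and flexibility}

Consider the following closed subsets of $\C^2$:
\[
 \Lambda(r,s)=\bigcup_{t\ge s}L(r,t),\qquad Q(u,v)=\{x\ge u,\ y\ge v\}.
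\]
These are the earlier results that we use.

\begin{theorem}\label{thm:known}
Let $L\subset\C^2$ be a Lagrangian torus.
\begin{enumerate}[\rm(a)]
\item {\rm\cite[Theorem~A]{HZ}} If $L\subset Z^4(a)$ has area pair $(r,s)$ with $a\le 2r\le s$, then $L$ meets $\Lambda(r,s)$.
\item {\rm\cite[Corollary~1.8]{HK}} If $L\subset Z^4(a)$ is a Hamiltonian image of $L(r,s)$ with $a/2\le r<a\le s$, then $L$ meets $\Lambda(r,s)$.
\item {\rm\cite[Theorem~2]{HO}} If $L\subset B^4(R)$ has area pair $(r,s)$ with $0<2r\le s$, then $R>3r$.
\item {\rm\cite[Corollary~12]{FL}} Suppose that $X_\Omega$ is a convex toric domain, or a concave one (that is, $\R^2_{\ge0}\setminus\Omega$ is convex). Then its Lagrangian capacity, in the sense of \cite{CM}, is $\delta_\Omega=\sup\{t\mid(t,t)\in\Omega\}$. In particular, if $L\subset X_\Omega$ has area pair $(r,r)$, then $r\le\delta_\Omega$.
\end{enumerate}
\end{theorem}

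The convex case of (d) is also in \cite[Theorem~3.28]{Per}. Our first result replaces the cylinder in (a) and (b) by the L-shaped domain $\C^2\setminus Q(u,v)$.

\begin{mainthm}\label{thm:A}
Let $L\subset\C^2$ be a Lagrangian torus disjoint from $Q(u,v)$, where $u,v\ge0$. Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $L$ has area pair $(r,s)$, $v\le u$, and $u+v\le 2r\le s$;
\item $L$ is a Hamiltonian image of $L(r,s)$, $r\le u$, and $r<u+v\le\min\{2r,s\}$.
\end{enumerate}
Then $L\cap\Lambda(r,s)\neq\varnothing$.
\end{mainthm}

The case $v=0$ is Theorem~\ref{thm:known}(a),(b). For $v>0$ the torus may extend arbitrarily far along both coordinate axes. In Section~\ref{sec:A} we reduce to $v=0$ by moving $L$ into $Z^4(u+v)$. That L-shaped domains can be squeezed into this cylinder is known from Gutt--Hutchings--Ramos \cite{GHR} and Cristofaro-Gardiner--Hind \cite{CGH}. The point here is that the squeezing can be made to fix $\{x\le u\}$ pointwise, so that it does not move $\Lambda(r,s)$.

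We turn to flexibility. For $\rho>0$ and $p=(p_1,p_2)\in\R^2_{\ge0}$ with $p_1+p_2=3\rho$, let
\[
 T_{\rho,p}=\operatorname{conv}\{(0,0),\ (2\rho,0),\ p,\ (0,2\rho)\}.
\]

\begin{mainthm}\label{thm:B}
Let $0<r<\rho$ and $s\ge r$.
\begin{enumerate}[\rm(i)]
\item Some Hamiltonian image of $L(r,s)$ lies in $E(2\rho,3\rho)$.
\item For every $p\in\R^2_{\ge0}$ with $p_1+p_2=3\rho$, some Hamiltonian image of $L(r,s)$ lies in $\mu^{-1}(T_{\rho,p})$.
\end{enumerate}
\end{mainthm}

Part (i) is optimal in both axes. Indeed, if $a\le b$ and $E(a,b)$ contains Hamiltonian images of $L(r,s)$ for arbitrarily large $s$, then $a>2r$ and $b>3r$ by Theorem~\ref{thm:known}(a),(c). The earlier folding theorem, \cite[Theorem~5.2]{HZknot} and \cite[Theorem~B]{HZ}, is the case $p=(\rho,2\rho)$ of part (ii). It refines \cite[Theorem~4]{HO}; see also Hicks--Mak \cite{HM}.

From Hind--Opshtein we borrow the idea of displacing one strand of the torus, so that another strand can wind past it many times. The new feature is that the winding follows the Hopf flow, and takes place in a thin shell around $\partial B^4(2\rho)$. It therefore does not enlarge the moment image. The proof is in Section~\ref{sec:B}.

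\subsection{Reduced shape of convex toric domains}

For a convex toric domain $X_\Omega$, let $a_\Omega$, $b_\Omega$ and $R_\Omega$ be the suprema of $x$, $y$ and $x+y$ over $\Omega$. Put
\[
 w_\Omega=\min\Big\{\frac{a_\Omega}2,\ \frac{b_\Omega}2,\ \frac{R_\Omega}3\Big\},\qquad
 S_\Omega=\Omega\cup\Omega^*\cup\{(r,s)\mid 0<r<w_\Omega\}.
\]
Our main result is the following.

\begin{mainthm}\label{thm:C}
For every convex toric domain $X_\Omega\subset\R^4$,
\begin{equation}\label{eq:main}
 \Sh^+(X_\Omega)=\Sh_H^+(X_\Omega)\cap\Cred=S_\Omega\cap\Cred.
\end{equation}
Moreover, $\Sh_H^+(X_\Omega)$ contains $S_\Omega\cap\{0<r\le s\}$, and any further point of $\Sh_H^+(X_\Omega)$ satisfies
\begin{equation}\label{eq:window}
 w_\Omega\le r<s<\min\{2r,\ a_\Omega,\ b_\Omega\}.
\end{equation}
\end{mainthm}

Formula \eqref{eq:main} is proved in \cite[Corollary~1.4]{HZ} when $\Omega$ lies under the graph of a function $f$ on $[0,a]$ with $f(a/2)>a$. For ellipsoids it was known when the axis ratio is $1$ or at least $2$, by \cite{HO}, \cite{HZell} and \cite[Corollary~1.5]{HZ}. We now obtain all ratios.

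\begin{cor}\label{cor:ellipsoid}
For all $0<a\le b<\infty$,
\[
 \Sh^+(E(a,b))=\Big(\Big\{\frac ra+\frac sb<1\Big\}\cup\Big\{r<\min\Big\{\frac a2,\frac b3\Big\}\Big\}\Big)\cap\Cred.
\]
For $\beta\ge1$, the unbounded strip in $\Sh_H^+(E(1,\beta))$ has width
\[
 w(\beta)=\min\Big\{\frac12,\ \frac\beta3\Big\}.
\]
\end{cor}

The problem of finding $w(\beta)$ for $1<\beta<2$ is raised in \cite[Section~1.2]{HZ}. The bounds obtained there, in Corollary~1.3, are $\beta/(\beta+2)\le w(\beta)\le\min\{1/2,\beta/3\}$. Thus the upper bound is the true value. Hind--Kerman \cite[Section~1.1]{HK} observed that in every example then known, the width of the strip is the largest $\rho$ for which $T_{\rho,(\rho,2\rho)}$ or its reflection fits into $\overline\Omega$. For $E(1,\beta)$ with $1<\beta<2$ that number is $\beta/(\beta+2)$, so the pattern fails for all of these ellipsoids. Among convex toric domains it is replaced by the following description.

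\begin{cor}\label{cor:capacity}
For every convex toric domain,
\[
 w_\Omega=\sup\{\rho\mid E(2\rho,3\rho)\text{ embeds symplectically into }X_\Omega\}.
\]
\end{cor}

\begin{example}
Let $\Omega$ be the quarter disk $\{x^2+y^2<1\}$. The earlier folding construction gives a strip of width $1/\sqrt5$. The exact width is $\sqrt2/3$.
\end{example}

\subsection{Monotone toric domains and sharp embedding criteria}

For a monotone toric domain $X_\Omega$, set
\[
 g_\Omega=\min\{u+v\mid (u,v)\in\R^2_{\ge0}\setminus\Omega\},\qquad
 \rho_\Omega=\sup\{\rho\mid T_{\rho,p}\subset\Omega\text{ for some }p\}.
\]
The number $g_\Omega$ is the Gromov width of $X_\Omega$ \cite{GHR}, although we do not use this fact.

\begin{mainthm}\label{thm:D}
Let $X_\Omega$ be a monotone toric domain. Both $\Sh^+(X_\Omega)$ and $\Sh_H^+(X_\Omega)\cap\Cred$ contain
\[
 \big(\Omega\cup\Omega^*\cup\{0<r<\rho_\Omega\}\big)\cap\Cred,
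\]
and any further point of either set satisfies $s\ge2r$ and $\rho_\Omega\le r<g_\Omega/2$.
\end{mainthm}

The reduced shape is therefore known whenever $r\ge g_\Omega/2$. It is known completely if $\rho_\Omega=g_\Omega/2$, for instance if $X_\Omega$ contains $E(g_\Omega,3g_\Omega/2)$.

\begin{cor}\label{cor:polydisk}
Let $X_\Omega$ be a monotone toric domain and let $g_\Omega\le2r\le s$. A neighborhood of $\overline{P(r,s)}$ embeds symplectically into $X_\Omega$ if and only if $(r,s)\in\Omega\cup\Omega^*$.
\end{cor}

The theorem of Ahn, Kerman, Hind and Zhang quoted in \cite[Theorem~1.7]{HZ} gives this conclusion for all $s\ge r$, under the stronger assumption $X_\Omega\subset Z^4(2r)$.

\begin{example}
Let $X=P(u,M)\cup P(M,v)$ with $0<v<u$ and $M>2u$. Then $g_\Omega=u+v$. In the range $r\ge(u+v)/2$, the reduced shape of $X$ is $\{r<u,\ s<M\}\cap\Cred$. For $r<u$, neither $X$ nor its reflection is contained in $Z^4(2r)$, so this uses Theorem~\ref{thm:A} with $v>0$.
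\end{example}

\subsection{What remains open}

Theorem~\ref{thm:C} determines the reduced shape completely, but not the Hamiltonian shape. We have not been able to decide whether $\Sh_H^+(X_\Omega)$ has any points outside $S_\Omega$ in the bounded window \eqref{eq:window}. For ellipsoids with $b\ge2a$ this is the question left in \cite[Corollary~1.20]{HK}. For non-convex monotone domains, the strip $\rho_\Omega\le r<g_\Omega/2$ in Theorem~\ref{thm:D} also remains undecided.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Write $A(\zeta)=\pi|\zeta|^2$ and $D(a)=\{A<a\}\subset\C$. In the polar coordinates $\zeta=\sqrt{A/\pi}\,e^{2\pi i\vartheta}$ the area form is $dA\wedge d\vartheta$. Throughout the paper we use coordinates adapted to the Hopf action. Let
\[
 N=\{(\zeta,c,\theta)\in\C\times\R\times\R/\Z\mid c>A(\zeta)\},\qquad
 \Theta(\zeta,c,\theta)=e^{2\pi i\theta}\Big(\zeta,\sqrt{(c-A(\zeta))/\pi}\Big).
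\]
The map $\Theta$ is a diffeomorphism from $N$ onto $\{z_2\ne0\}$, and
\begin{equation}\label{eq:hopf}
 \Theta^*\lambda=\lambda_0+c\,d\theta,\qquad x=A(\zeta),\qquad x+y=c.
\end{equation}
A compactly supported Hamiltonian $G_t(\zeta,c)$ on $N$ that does not depend on $\theta$ extends by zero to $\C^2$. By \eqref{eq:hopf}, its flow preserves $c$ and moves $\zeta$ by the planar Hamiltonian flow of $G_t(\cdot,c)$.

\begin{lemma}\label{lem:push}
Let $M,v,\ep>0$. There is a Hamiltonian isotopy $\sigma_t$ of $\C$, $t\in[0,1]$, starting at the identity, such that for all $\zeta\in\overline{D(M)}$ and all $t$,
\[
 A(\sigma_t\zeta)\le A(\zeta)+v+\ep,\qquad A(\sigma_1\zeta)\ge v.
\]
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. We concatenate three isotopies.

Choose a smooth function $k\colon\R/\Z\to\R$ with $k'\le\eta$ and $k'(0)=-M$. Choose a cutoff $\chi(A)\in[0,1]$ that vanishes near $0$ and equals $1$ for $A\ge\eta$. The first isotopy is the flow, for time one, of the Hamiltonian vector field
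\[
 \chi(A)k'(\vartheta)\,\partial_A-\chi'(A)k(\vartheta)\,\partial_\vartheta.
\]
It increases $A$ by at most $\eta$. On the ray $\{\vartheta=0,\ A\ge\eta\}$ the field equals $-M\partial_A$, so the backward flow for time one carries this ray out of $\overline{D(M)}$. Hence the image of $\overline{D(M)}$ misses the ray.

The second isotopy is the translation by $-\sqrt{\eta/\pi}$, which takes the ray to $[0,\infty)$. On the image of the disk it increases $A$ by at most $\eta+2\sqrt{\eta(M+\eta)}$.

The image of the disk is now a compact subset of $\C\setminus[0,\infty)$. On this set $\vartheta$ is a single-valued function, so $\partial_A$ is a Hamiltonian vector field. The third isotopy is its flow for time $v$, with the Hamiltonian cut off away from the trace of the disk. Both inequalities hold once $\eta$ is small enough.
\end{proof}

\begin{prop}\label{prop:squeeze}
Let $u>0$ and $v\ge0$, and let $K\subset\C^2$ be a compact set disjoint from $Q(u,v)$. Then there is $\Psi\in\Ham(\C^2)$ that fixes $\{x\le u\}$ pointwise and satisfies $\Psi(K)\subset Z^4(u+v)$.
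\end{prop}

\begin{proof}
If $v=0$, take the identity. Otherwise, by compactness, $K$ misses $Q(u,v')$ for some $0<v'<v$. Put $\ep=(v-v')/3$ and choose $M$ with $K\subset B^4(M)$. Let $\sigma_t$ be given by Lemma~\ref{lem:push} for $M,v',\ep$, and let $G_t$ be a Hamiltonian generating it.

We use the coordinates \eqref{eq:hopf} with $z_1$ and $z_2$ interchanged, so that $y=A(\zeta)$ and $x=c-A(\zeta)$. Let $\chi_1$ vanish on $(-\infty,u]$ and equal $1$ on $[u+\ep,\infty)$. Let $\chi_2$ equal $1$ on $(-\infty,M]$ and vanish on $[M+1,\infty)$. The Hamiltonian
\[
 \chi_1\big(c-A(\zeta)\big)\,\chi_2(c)\,G_t(\zeta)
\]
has compact support in $N$. Its time-one map $\Phi$ preserves $x+y$ and fixes $\{x\le u\}$ pointwise.

Consider a point with $x\ge u+v$ and $c\le M$. Its coordinate $\zeta$ lies in $\overline{D(M)}$, and for all $t$,
\[
 c-A(\sigma_t\zeta)\ge c-A(\zeta)-v'-\ep\ge u+2\ep.
\]
The cutoffs therefore do not affect the motion of $\zeta$, which follows $\sigma_t$. At time one we have $x\ge u$ and $y=A(\sigma_1\zeta)\ge v'$. Thus $\Phi$ maps $\{x\ge u+v,\ x+y\le M\}$ into $Q(u,v')$, which is disjoint from $K$. Since $\Phi^{-1}(K)\subset B^4(M)$, it follows that $\Phi^{-1}(K)\subset\{x<u+v\}$. Take $\Psi=\Phi^{-1}$.
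\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In case (i) we have $v\le r$. Replacing $u$ by $2r-v$ only shrinks $Q(u,v)$, so we may assume that $u+v=2r$ and $u\ge r$. In both cases, then, $\Lambda(r,s)\subset\{x\le u\}$.

Apply Proposition~\ref{prop:squeeze} to $K=L$. The torus $\Psi(L)$ lies in $Z^4(a)$ with $a=u+v$. It satisfies the hypotheses of Theorem~\ref{thm:known}(a) in case (i), and of Theorem~\ref{thm:known}(b) in case (ii). Hence $\Psi(L)$ meets $\Lambda(r,s)$. As $\Psi$ fixes $\Lambda(r,s)$ pointwise, so does $L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

We identify $N$ with $\{z_2\neq0\}$ by $\Theta$. The plan is to build a torus that crosses the sphere $\{c=2\}$ along two circles with disjoint projections to the $\zeta$-plane. One of the two strands can then be dragged along the Hopf flow as far as we like without meeting the other. This increases one period and leaves the moment image unchanged.

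\begin{prop}\label{prop:fold}
Let $0<r<1$, $s\ge2-r$ and $0<\ep<1/2$. Then some Hamiltonian image of $L(r,s)$ lies in $E(2,3+2\ep)$.
\end{prop}

\begin{proof}
\emph{Step 1: the data.}
Choose a smooth embedded closed curve $\tau\mapsto(\kappa(\tau),\varphi(\tau))$, $\tau\in\R/\Z$, in the open rectangle $(-\frac12-\ep,\frac12+\ep)\times(0,1)$ with the following properties:
\begin{itemize}
\item it is symmetric under $\kappa\mapsto-\kappa$, and $\oint\kappa\,d\varphi=1$;
\item its part in $\{|\kappa|\le\frac14\}$ consists of two segments $\{\varphi=\varphi_0\}$ and $\{\varphi=\varphi_1\}$, where $\varphi_0<\varphi_1$.
\end{itemize}
A rectangle of area $1$ with rounded corners will do. Let $I_0,I_1\subset\R/\Z$ parametrize the two segments. With the chosen orientation, $\kappa$ increases along $I_0$. The arc on which $\kappa>0$ runs from $\varphi_0$ to $\varphi_1$, and by symmetry $\int\kappa\,d\varphi=\frac12$ over this arc. Hence there is a smooth map $\alpha\colon\R/\Z\to\R/\Z$ with
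\begin{equation}\label{eq:alpha}
 d\alpha=\kappa\,d\varphi,\qquad \alpha|_{I_0}=0,\qquad\alpha|_{I_1}=\tfrac12.
\end{equation}

Since $r<1$, the half disk $D(2)\cap\{\operatorname{Re}\zeta>0\}$ contains a smooth embedded circle $C$ enclosing area $r$. It satisfies
\begin{equation}\label{eq:disjoint}
 C\cap(-C)=\varnothing.
\end{equation}
Put $\delta=\frac18\min_C(2-A)>0$. Choose a smooth function $f$ with support in $(2-\delta,2+\delta)$ and $\int f=1$. Choose also a smooth nondecreasing function $\chi$ that vanishes on $(-\infty,\frac18]$ and equals $1$ on $[\frac14,\infty)$.

\smallskip
\emph{Step 2: a family of embedded tori.}
Let $t,\ell\ge0$. Let $\Gamma\subset D(2)$ be a smooth embedded circle enclosing area $r$, and require $\Gamma=C$ if $t>0$. Define $F_{\Gamma,t,\ell}\colon\Gamma\times\R/\Z\to N$ by $(\xi,\tau)\mapsto(\zeta,c,\theta)$, where
\begin{equation}\label{eq:F}
\begin{aligned}
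 \zeta&=e^{2\pi i\alpha(\tau)}\xi,\\
 c&=2+\kappa(\tau)\big(2-A(\xi)\big)+\ell\,\chi(\kappa(\tau)),\\
 \theta&=\begin{cases}\varphi_0-t f(c)&\text{if }\tau\in I_0,\\ \varphi(\tau)&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}
If $\Gamma=C$ and $|\kappa|\ge\frac18$, then $|c-2|\ge\delta$ and so $f(c)=0$. The map is therefore smooth. It takes values in $N$, because
\begin{equation}\label{eq:moment}
 x=A(\xi)<2,\qquad y=c-x=(1+\kappa)(2-x)+\ell\chi(\kappa)>0.
\end{equation}
Note that for fixed $A(\xi)$, the derivative of $c$ with respect to $\kappa$ is positive.

To prove injectivity, suppose that $(\xi,\tau)$ and $(\xi',\tau')$ have the same image. Comparing $\zeta$ gives $A(\xi)=A(\xi')$, and then comparing $c$ gives $\kappa(\tau)=\kappa(\tau')$. If $t=0$ or $|\kappa(\tau)|>\frac14$, comparing $\theta$ gives $\varphi(\tau)=\varphi(\tau')$, and so $\tau=\tau'$. Otherwise $\Gamma=C$ and $\tau,\tau'\in I_0\cup I_1$. By \eqref{eq:alpha}, $\zeta$ lies on $C$ over $I_0$ and on $-C$ over $I_1$. By \eqref{eq:disjoint}, $\tau$ and $\tau'$ belong to the same interval, and $\kappa$ is injective there. So in all cases $\tau=\tau'$, and then $\xi=\xi'$.

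The map is also an immersion. Let $(\dot\xi,\dot\tau)$ be in the kernel of its differential. From $\dot\zeta=0$ we get $dA(\dot\xi)=0$. Then $\dot c=0$ gives $\kappa'\dot\tau=0$, and $\dot c=\dot\theta=0$ gives $\varphi'\dot\tau=0$. Hence $\dot\tau=0$, and then $\dot\xi=0$.

\smallskip
\emph{Step 3: the periods.}
The form $\lambda_0$ pulls back to $\lambda_0|_\Gamma+A(\xi)\,d\alpha$. By \eqref{eq:alpha}, the second term cancels the term $-\kappa A(\xi)\,d\varphi$ in $c\,d\varphi$. So \eqref{eq:hopf} gives
\[
 F_{\Gamma,t,\ell}^*\lambda=\lambda_0|_\Gamma+\big(2+2\kappa+\ell\chi(\kappa)\big)\,d\varphi-t\,\mathbf 1_{I_0}\,c f'(c)\,dc.
\]
All three terms are closed, so $F_{\Gamma,t,\ell}$ is a Lagrangian embedding. The period over $\Gamma\times\{\tau\}$, with $\Gamma$ oriented counterclockwise, is $r$. To find the other period, note that $\oint\chi(\kappa)\,d\varphi=\varphi_1-\varphi_0$. Also, along $\{\xi\}\times I_0$ the function $c$ increases through the whole support of $f$, and $-\int cf'(c)\,dc=\int f=1$. The period over $\{\xi\}\times\R/\Z$ is therefore
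\begin{equation}\label{eq:period}
 2+\ell(\varphi_1-\varphi_0)+t.
\end{equation}

\smallskip
\emph{Step 4: the Hamiltonian isotopy.}
Put $t_*=s+r-2\ge0$ and $\ell_*=t_*/(\varphi_1-\varphi_0)$. Let $L$ be the image of $F_{C,t_*,0}$. By \eqref{eq:moment}, on $L$ we have $x<2$ and $y<(\frac32+\ep)(2-x)$. That is, $L\subset E(2,3+2\ep)$.

Now deform $L$ in two stages. First follow the embeddings $F_{C,(1-\nu)t_*,\nu\ell_*}$ for $\nu\in[0,1]$. Then, keeping $t=0$ and $\ell=\ell_*$, move $C$ to the round circle $\{A=r\}$ through embedded circles in $D(2)$ that enclose area $r$. By \eqref{eq:period}, both periods are constant throughout. So this is an exact isotopy of embedded Lagrangian tori, and it is induced by a compactly supported Hamiltonian isotopy of $\C^2$.

The round circle is invariant under rotations. Hence the final torus is the product of the circle $\{\pi|z_1|^2=r\}$ with the curve
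\[
 z_2(\tau)=\sqrt{y(\tau)/\pi}\;e^{2\pi i\varphi(\tau)},\qquad
 y(\tau)=(1+\kappa(\tau))(2-r)+\ell_*\chi(\kappa(\tau)).
\]
This curve is embedded, and it encloses area $\oint y\,d\varphi=2-r+t_*=s$. The final torus is thus a Hamiltonian image of $L(r,s)$, and so is $L$.
\end{proof}

To pass from the ellipsoid to the quadrilaterals, we rearrange the reduced spaces of the Hopf action. The planar map in the next proof is a version of the standard embedding of a disk into a rectangle; see Traynor \cite{Tra} and Schlenk \cite{Sch}.

\begin{prop}\label{prop:rearrange}
Let $p\in\R^2_{\ge0}$ with $p_1+p_2=3$, and let $K\subset E(2,3)$ be compact. Then $\Psi(K)\subset\mu^{-1}(T_{1,p})$ for some $\Psi\in\Ham(\C^2)$.
\end{prop}

\begin{proof}
Using the swap, we may assume that $p=(u,3-u)$ with $0\le u\le\frac32$. If $u=0$ there is nothing to prove, so let $u>0$. The polygon $T_{1,p}$ contains the triangle $\{x+y\le2\}$. For $0\le h\le1$, its slice at the level $x+y=2+h$ is
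\begin{equation}\label{eq:slice}
 uh\le x\le2-(2-u)h.
\end{equation}
Choose $0<\ep<1$ such that $3x+2y\le6-\ep$ on $K$. A point of $K$ at level $c=2+h\ge2$ then satisfies $h<1$ and $x\le2-2h-\ep$. In particular it lies in $N$.

In the coordinates $(A,\vartheta)$, consider for $0<b\le2$ the rectangle
\[
 V_b=\Big(u-\frac{ub}2,\ u+\frac{(2-u)b}2\Big)\times(0,1),
\]
of area $b$. The largest one, $V_2$, is the slit disk $D(2)\setminus[0,\infty)$. We claim that there is an area-preserving embedding $\psi\colon\overline{D(2-\ep)}\to D(2)$ with
\begin{equation}\label{eq:psi}
 \psi\big(\overline{D(a)}\big)\subset V_{a+\ep}\qquad(0\le a\le2-\ep),
\end{equation}
where $\overline{D(0)}$ means the origin.

Let $U\subset V_2$ be a closed rectangle with slightly rounded corners, of area $2-\ep/2$, with $o=(u,\frac12)$ in its interior. For $0<t\le1$, let $U_t$ be its image under the dilation about $o$ by the factors $t^{1-\nu}$ and $t^\nu$ in the two coordinate directions. Here $\nu>0$ is small. The disks $U_t$ are strictly nested, $U_t$ has area $t(2-\ep/2)$, and $U_t\subset V_{2t^{1-\nu}}$. For sufficiently small $\nu$ and all $t$ we have
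\[
 2t^{1-\nu}\le2t+\ep/2\le\operatorname{area}(U_t)+\ep.
\]
Modify the family for small $t$, inside $V_\ep$, so that it starts with round disks centered at $o$. For such a smooth nested family there is an area-preserving embedding taking each $\overline{D(a)}$ onto the member of area $a$; see \cite[Lemma~3.1.5]{Sch}. This proves the claim.

An area-preserving embedding of a closed disk into $D(2)$ extends to a Hamiltonian diffeomorphism with compact support in $D(2)$. Let $G_t$ generate such an extension of $\psi$, and choose $\eta>0$ so that all $G_t$ are supported in $D(2-\eta)$. Let $\chi$ have compact support in $(2-\eta,\infty)$ and equal $1$ on $[2,3]$. The Hamiltonian $\chi(c)G_t(\zeta)$ has compact support in $N$. Let $\Psi$ be its time-one map.

Since $\Psi$ preserves $c$, the points of $K$ with $c<2$ remain in $B^4(2)\subset\mu^{-1}(T_{1,p})$. For a point of $K$ at level $c=2+h\ge2$, the coordinate $\zeta\in\overline{D(2-2h-\ep)}$ is sent to $\psi(\zeta)$, which lies in $V_{2-2h}$ by \eqref{eq:psi}. The new value of $x$ therefore satisfies \eqref{eq:slice}.
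\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $\rho'$ with $r<\rho'<\rho$, and rescale so that $\rho'=1$. If $s<2-r$, then $L(r,s)$ itself lies in $B^4(2)\subset E(2\rho,3\rho)$. Otherwise apply Proposition~\ref{prop:fold}, with $\ep$ so small that $E(2,3+2\ep)\subset E(2\rho,3\rho)$. This proves (i). Part (ii) follows by applying Proposition~\ref{prop:rearrange}, rescaled by $\rho$, to the torus from (i).
\end{proof}

\section{Proofs of Theorems~\ref{thm:C} and~\ref{thm:D}}\label{sec:CD}

The two theorems share the following obstruction.

\begin{lemma}\label{lem:rigid}
Let $X_\Omega$ be a monotone toric domain and let $(r,s)\in\Sh^+(X_\Omega)$. If $s=r$, or if $g_\Omega\le2r\le s$, then $(r,s)\in\Omega\cup\Omega^*$.
\end{lemma}

\begin{proof}
Let $L\subset X_\Omega$ have area pair $(r,s)$. By monotonicity of the domain, $X_\Omega$ is disjoint from $Q(u,v)$ whenever $(u,v)\notin\Omega$.

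Suppose that $g_\Omega\le2r\le s$, and choose $(u,v)\notin\Omega$ with $u+v=g_\Omega$. After a swap we may assume that $v\le u$. By Theorem~\ref{thm:A}(i), $L$ meets $L(r,t)$ for some $t\ge s$. Then $(r,t)\in\Omega$, and hence $(r,s)\in\Omega$.

Now suppose that $s=r$ and $(r,r)\notin\Omega$. Then $L$ misses $Q(r,r)$, so by compactness it misses $Q(r',r')$ for some $r'<r$. Fix $d\in(r',r)$. For $M$ large, $\mu(L)$ lies in the relative interior of the non-convex quadrilateral with vertices $(0,0)$, $(M,0)$, $(d,d)$, $(0,M)$. This quadrilateral defines a concave toric domain with diagonal $d<r$, contradicting Theorem~\ref{thm:known}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We begin with existence. Let $0<r<w_\Omega$ and choose $\rho$ with $r<\rho<w_\Omega$. Since $2\rho<\min\{a_\Omega,b_\Omega\}$, the points $(2\rho,0)$ and $(0,2\rho)$ lie in $\Omega$. Since $3\rho<R_\Omega$, so does some point $p$ with $p_1+p_2=3\rho$. By convexity,
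\begin{equation}\label{eq:Tinside}
 T_{\rho,p}\subset\Omega.
\end{equation}
Theorem~\ref{thm:B}(ii) now shows that $(r,s)\in\Sh_H^+(X_\Omega)$ for every $s\ge r$. Together with \eqref{eq:trivial}, this gives
\[
 S_\Omega\cap\{0<r\le s\}\subset\Sh_H^+(X_\Omega),\qquad
 S_\Omega\cap\Cred\subset\Sh_H^+(X_\Omega)\cap\Cred\subset\Sh^+(X_\Omega).
\]

Conversely, let $(r,s)\in\Sh^+(X_\Omega)$ with $r\ge w_\Omega$. We must show that $(r,s)\in\Omega\cup\Omega^*$. If $s=r$, this is Lemma~\ref{lem:rigid}. If $s\ge2r$, then Theorem~\ref{thm:known}(c) and the inclusion $X_\Omega\subset B^4(R_\Omega)$ give $r<R_\Omega/3$. So $r\ge w_\Omega$ forces $2r\ge\min\{a_\Omega,b_\Omega\}$. The points $(a_\Omega,0)$ and $(0,b_\Omega)$ are not in $\Omega$, so $2r\ge g_\Omega$, and Lemma~\ref{lem:rigid} applies again. This proves \eqref{eq:main}.

Finally, let $(r,s)\in\Sh_H^+(X_\Omega)\setminus S_\Omega$. Then $r\ge w_\Omega$, and $r<s<2r$ by \eqref{eq:main}. Suppose that $s\ge\min\{a_\Omega,b_\Omega\}$. After a swap we may assume that $X_\Omega\subset Z^4(s)$. Theorem~\ref{thm:known}(b) with $a=s$ shows that $(r,t)\in\Omega$ for some $t\ge s$. Then $(r,s)\in\Omega$, a contradiction. Hence \eqref{eq:window} holds.
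\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ellipsoid}]
For $E(a,b)$ with $a\le b$ we have $a_\Omega=a$ and $b_\Omega=R_\Omega=b$, so $w_\Omega=\min\{a/2,b/3\}$. In the half plane $\{r\le s\}$, the reflected triangle $\Omega^*$ is contained in $\Omega$. The first formula is now \eqref{eq:main}. By Theorem~\ref{thm:C}, $\Sh_H^+(E(a,b))$ contains all $(r,s)$ with $r<w_\Omega$ and $s\ge r$. It contains no $(r,s)$ with $r\ge w_\Omega$ and $s\ge b$. So the strip has width $w_\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:capacity}]
Let $\rho'<\rho<w_\Omega$. By \eqref{eq:Tinside} and the rescaled Proposition~\ref{prop:rearrange}, the compact subset $\overline{E(2\rho',3\rho')}$ of $E(2\rho,3\rho)$ embeds into $X_\Omega$.

Conversely, suppose that $E(2\rho,3\rho)\into X_\Omega$, and let $r<\rho$. By Theorem~\ref{thm:B}(i), the ellipsoid contains tori with area pair $(r,s)$ for all $s\ge2r$. The ellipsoid is contractible, so the embedding preserves area and Maslov classes. Taking $s$ large in \eqref{eq:main} gives $r<w_\Omega$. Hence $\rho\le w_\Omega$.
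\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The asserted inclusion follows from \eqref{eq:trivial} and Theorem~\ref{thm:B}(ii). Any further point has $r\ge\rho_\Omega$ and lies in $\Sh^+(X_\Omega)\setminus(\Omega\cup\Omega^*)$. By Lemma~\ref{lem:rigid}, it satisfies $s\ge2r$ and $2r<g_\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polydisk}]
If $(r,s)\in\Omega\cup\Omega^*$, use the inclusion, composed with the swap if necessary. Conversely, a symplectic embedding of a neighborhood of $\overline{P(r,s)}$ preserves the areas and Maslov indices of the two coordinate disks with boundary on $L(r,s)$. The image of this torus therefore has area pair $(r,s)$, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\begin{thebibliography}{HZ23}

\bibitem[CM]{CM} K. Cieliebak and K. Mohnke, \emph{Punctured holomorphic curves and Lagrangian embeddings}, Invent. Math. \textbf{212} (2018), 213--295.

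\bibitem[CGH]{CGH} D. Cristofaro-Gardiner and R. Hind, \emph{On the agreement of symplectic capacities in high dimension}, arXiv:2307.12125.

\bibitem[Eli]{Eli} Y. Eliashberg, \emph{New invariants of open symplectic and contact manifolds}, J. Amer. Math. Soc. \textbf{4} (1991), 513--520.

\bibitem[FL]{FL} S. Faisal and Y. Li, \emph{Lagrangian capacity and chain level string topology}, arXiv:2606.20051.

\bibitem[GHR]{GHR} J. Gutt, M. Hutchings and V. G. B. Ramos, \emph{Examples around the strong Viterbo conjecture}, arXiv:2003.10854.

\bibitem[HM]{HM} J. Hicks and C. Y. Mak, \emph{Some cute applications of Lagrangian cobordisms towards examples in quantitative symplectic geometry}, arXiv:2208.14498.

\bibitem[HK]{HK} R. Hind and E. Kerman, \emph{New constraints on Lagrangian embeddings and the shape invariant}, arXiv:2602.10291.

\bibitem[HO]{HO} R. Hind and E. Opshtein, \emph{Squeezing Lagrangian tori in dimension 4}, Comment. Math. Helv. \textbf{95} (2020); arXiv:1901.02124.

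\bibitem[HZ1]{HZell} R. Hind and J. Zhang, \emph{The shape invariant of symplectic ellipsoids}, arXiv:2010.02185.

\bibitem[HZ2]{HZknot} R. Hind and J. Zhang, \emph{Hamiltonian knottedness and lifting paths from the shape invariant}, arXiv:2105.04526.

\bibitem[HZ3]{HZ} R. Hind and J. Zhang, \emph{The shape invariant and Banach--Mazur geometry}, arXiv:2611.40449.

\bibitem[Per]{Per} M. Pereira, \emph{On the Lagrangian capacity of convex or concave toric domains}, arXiv:2207.11022.

\bibitem[Sch]{Sch} F. Schlenk, \emph{Embedding problems in symplectic geometry}, de Gruyter Expositions in Mathematics 40, Walter de Gruyter, Berlin, 2005.

\bibitem[Sik]{Sik} J.-C. Sikorav, \emph{Rigidit\'e symplectique dans le cotangent de $\mathbb T^n$}, Duke Math. J. \textbf{59} (1989), 759--763.

\bibitem[Tra]{Tra} L. Traynor, \emph{Symplectic packing constructions}, J. Differential Geom. \textbf{42} (1995), 411--429.

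\end{thebibliography}

\end{document}
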